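\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mult}{\operatorname{m}}
\newcommand{\DJac}{\mathbb{D}\!\operatorname{Jac}}
\newcommand\dgal[1]{\{\!\!\{ #1 \}\!\!\}}

\title[Mixed double Poisson algebras and skew-symmetric brackets]{Mixed double Poisson algebras\\ and skew-symmetric double brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Fairon proved that the bracket of a mixed double Poisson algebra is a modified double Poisson bracket. This extended a theorem of M.~Goncharov and V.~Gubarev and settled a conjecture of S.~Arthamonov. We give a short proof of Fairon's theorem. After subtracting one explicit term, which is annihilated by the multiplication map, the bracket becomes skew-symmetric in the sense of M.~Van den Bergh. The Jacobi identity then follows from a computation on three generators, with no expansion along words. We also cover algebras with relations, and we deduce both cases of the conjecture from a single example.
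\end{abstract}

\maketitle

\section{Introduction}

According to Kontsevich and Rosenberg \cite{KR00}, a geometric structure on an associative algebra $A$ should give rise to its classical counterpart on the representation schemes of $A$. For Poisson geometry, this role is played by the \emph{double Poisson brackets} of Van den Bergh \cite{VdB}. Less is needed if one only asks for Poisson brackets on the moduli spaces of representations, as shown by Crawley-Boevey \cite{CB11}. Between these two notions lie the \emph{modified double Poisson brackets} of Arthamonov \cite{Art15,Art17} (cf.\ Definition~\ref{Def:MDPB}). They keep the Leibniz rules \eqref{Eq:Lei}, but their other axioms are imposed only after the tensor factors have been multiplied together. As a result, it is not enough to test these axioms on generators, and the following statement was left as a conjecture in \cite{Art17}.

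\begin{thmA}[\cite{GG22,F}] \label{Thm:Conj}
The formulas
\begin{equation} \label{Eq:I}
\begin{aligned}
\dgal{x_1,x_2}^I&=-x_2x_1 \otimes 1, & \dgal{x_2,x_1}^I&=x_1x_2 \otimes 1, \\
\dgal{x_2,x_3}^I&=-x_2\otimes x_3, & \dgal{x_3,x_2}^I&=x_2 \otimes x_3, \\
\dgal{x_3,x_1}^I&=-1 \otimes x_3x_1, & \dgal{x_1,x_3}^I&=1\otimes x_1x_3,
\end{aligned}
\end{equation}
and
\begin{equation} \label{Eq:II}
\begin{aligned}
\dgal{x_1,x_2}^{I\!I}&=-x_1 \otimes x_2, & \dgal{x_2,x_1}^{I\!I}&=x_1 \otimes x_2, \\
\dgal{x_2,x_3}^{I\!I}&=x_3\otimes x_2, & \dgal{x_3,x_2}^{I\!I}&=-x_3 \otimes x_2, \\
\dgal{x_3,x_1}^{I\!I}&=x_1 \otimes x_3 - x_3 \otimes x_1,
\end{aligned}
\end{equation}
with zero on all other pairs of generators, give two modified double Poisson brackets on $\K\langle x_1,x_2,x_3\rangle$.
\end{thmA}
\begin{proof}
See \S\ref{ss:Conj}.
\end{proof}

The second case is due to Goncharov and Gubarev \cite{GG22}. The first is due to Fairon \cite{F}, who also reports an independent proof by A.~Savel'ev. Fairon derives both from a general criterion, which is the subject of this paper.

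Let $A=\K\langle v_1,\ldots,v_d\rangle$, let $\underline{\lambda}=(\lambda_1,\ldots,\lambda_d)\in\K^d$, and let $\dgal{-,-}:A\otimes A\to A\otimes A$ be a linear map obeying the Leibniz rules. One calls $(A,\dgal{-,-})$ a \emph{mixed double algebra of weight} $\underline{\lambda}$ if, for all $i,j$,
\begin{equation} \label{Eq:Weight}
\dgal{v_i,v_j} + \dgal{v_j , v_i}^\circ
= \frac{\lambda_i+\lambda_j}{2} (v_i \otimes v_j - v_j \otimes v_i)
+ \frac{\lambda_i-\lambda_j}{2} (1\otimes v_i v_j - v_j v_i \otimes 1).
\end{equation}
It is a \emph{mixed double Poisson algebra} if, in addition, its double Jacobiator \eqref{Eq:DJac} satisfies, for all $i,j,k$,
\begin{equation} \label{Eq:Poisson}
\begin{aligned}
\DJac(v_i,v_j,v_k)={}&-\frac{\lambda_i+\lambda_j}{2}\, \dgal{v_i,v_k}'\otimes v_j\otimes \dgal{v_i,v_k}''\\
&+\frac{\lambda_i-\lambda_j}{2}\, \dgal{v_i,v_k}'\otimes 1\otimes v_j\dgal{v_i,v_k}''.
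\end{aligned}
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{F}.

\begin{thmA}[\cite{F}] \label{Thm:MAIN}
For every weight $\underline{\lambda}\in\K^d$, the operation of a mixed double Poisson algebra of weight $\underline{\lambda}$ is a modified double Poisson bracket.
\end{thmA}
\begin{proof}
The two axioms of Definition~\ref{Def:MDPB} are Corollary~\ref{Cor:skew} and Proposition~\ref{Pr:Jac}.
\end{proof}

The proof rests on the observation that the lack of skew-symmetry in \eqref{Eq:Weight} can be removed. We write $\dgal{-,-}=P+U$, where $U$ is an explicit inner derivation in its first argument and $P$ is a double bracket in the sense of Van den Bergh. The multiplication map annihilates $U$, so Arthamonov's axioms do not distinguish $\dgal{-,-}$ from $P$. The first axiom is then immediate. For the second, the gain is that the double Jacobiator of $P$ is a derivation in all three arguments, so it is determined by its values on generators. There, \eqref{Eq:Poisson} turns it into a sum of two inner derivations, which the multiplication map annihilates again.

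\subsection*{Layout}
We recall the definitions and discuss earlier work in \S\ref{S:NC}. The bracket $P$ is constructed in \S\ref{S:MDA}, and the Jacobi identity is proved in \S\ref{S:Jacobi}, which completes the proof of Theorem~\ref{Thm:MAIN}. We allow inverses and relations in \S\ref{S:Loc}, and we deduce Theorem~\ref{Thm:Conj} in \S\ref{S:Ex}. No result of \cite{F} or \cite{GG22} is used, and the one lemma that we take from \cite{VdB} is proved in full.

\subsection*{Notation}
The field $\K$ is arbitrary of characteristic different from $2$. Algebras are associative and unital, and $\otimes=\otimes_\K$. We write $t=t'\otimes t''$ for $t\in A\otimes A$, with summation understood, and $t^\circ=t''\otimes t'$. The multiplication $A^{\otimes n}\to A$ is denoted by $\mult$ for every $n$, and $[A,A]$ is the linear span of the commutators.

\section{Noncommutative Poisson geometry} \label{S:NC}

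\subsection{The brackets of Van den Bergh and Arthamonov}

Let $A$ be an algebra. The \emph{outer} and \emph{inner} bimodule structures on $A\otimes A$ are
\[
a\cdot t\cdot b=at'\otimes t''b, \qquad a\ast t\ast b=t'b\otimes at''.
\]
They commute, and $(-)^\circ$ exchanges them. By a \emph{biderivation} we mean a bilinear map $Q:A\times A\to A\otimes A$ obeying the Leibniz rules
\begin{equation} \label{Eq:Lei}
Q(a,bc)=b\cdot Q(a,c)+Q(a,b)\cdot c, \qquad Q(ab,c)=a\ast Q(b,c)+Q(a,c)\ast b.
\end{equation}
For $a\in A$ and $t\in A\otimes A$, put
\begin{gather*}
Q(a,t)_L=Q(a,t')\otimes t'', \qquad Q(a,t)_R=t'\otimes Q(a,t''),\\
Q(t,a)_L=Q(t',a)'\otimes t''\otimes Q(t',a)''.
\end{gather*}
The \emph{double Jacobiator} of $Q$ is
\begin{equation} \label{Eq:DJac}
\DJac_Q(a,b,c)=Q(a,Q(b,c))_L-Q(b,Q(a,c))_R-Q(Q(a,b),c)_L .
\end{equation}

\begin{defn}[\cite{VdB,Art17}] \label{Def:MDPB}
A biderivation $Q$ is a \emph{double bracket} if $Q(a,b)=-Q(b,a)^\circ$ for all $a,b\in A$. A biderivation $Q$ is a \emph{modified double Poisson bracket} if $\{-,-\}=\mult\circ Q$ satisfies, for all $a,b,c\in A$,
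\begin{gather}
\{a,b\}+\{b,a\}\in[A,A], \label{Eq:Skew}\\
\{a,\{b,c\}\}-\{b,\{a,c\}\}-\{\{a,b\},c\}=0. \label{Eq:Jac}
\end{gather}
\end{defn}

The space $A^{\otimes 3}$ carries three pairwise commuting bimodule structures. On $w=p\otimes q\otimes r$, they are given by
\[
a\ast_1 w\ast_1 b=pb\otimes aq\otimes r,\qquad
a\ast_2 w\ast_2 b=p\otimes qb\otimes ar,\qquad
a\ast_3 w\ast_3 b=ap\otimes q\otimes rb.
\]
A \emph{triderivation} is a trilinear map $A^3\to A^{\otimes3}$ which is a derivation in its $k$-th argument with respect to $\ast_k$, for $k=1,2,3$. We need two elementary properties shared by all double brackets.

\begin{lem}[\cite{VdB}, Prop.~2.3.1 and Cor.~2.4.4] \label{Lem:VdB}
Let $P$ be a double bracket and $\{-,-\}=\mult\circ P$. Then $\DJac_P$ is a triderivation, and
\begin{equation} \label{Eq:VdB}
\{a,\{b,c\}\}-\{b,\{a,c\}\}-\{\{a,b\},c\}=\mult\big(\DJac_P(a,b,c)-\DJac_P(b,a,c)\big).
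\end{equation}
\end{lem}
\begin{proof}
The last term of \eqref{Eq:DJac} is a derivation in $c$ for $\ast_3$. For $c=c_1c_2$, both $P(a,P(b,c))_L$ and $P(b,P(a,c))_R$ obey the derivation rule up to the same extra term
$P(a,c_1)'\otimes P(a,c_1)''P(b,c_2)'\otimes P(b,c_2)''$. Hence $\DJac_P$ is a derivation in $c$. With $\tau(p\otimes q\otimes r)=r\otimes p\otimes q$, skew-symmetry turns \eqref{Eq:DJac} into
\[
\DJac_P(a,b,c)=P(a,P(b,c))_L+\tau P(b,P(c,a))_L+\tau^2P(c,P(a,b))_L .
\]
Thus $\DJac_P(a,b,c)=\tau\DJac_P(b,c,a)$. As $\tau$ carries $\ast_3$ to $\ast_1$ and $\ast_1$ to $\ast_2$, the other two derivation rules follow. Finally, \eqref{Eq:Lei} and $P(a,b)^\circ=-P(b,a)$ give
\begin{align*}
\{a,\{b,c\}\}&=\mult\big(P(a,P(b,c))_L+P(a,P(b,c))_R\big),\\
\{\{a,b\},c\}&=\mult\big(P(P(a,b),c)_L-P(P(b,a),c)_L\big),
\end{align*}
and substituting in the left-hand side of \eqref{Eq:VdB} yields the right-hand side.
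\end{proof}

\subsection{The approach of Goncharov--Gubarev and Fairon}

Goncharov and Gubarev \cite[\S5]{GG22} proved Theorem~\ref{Thm:MAIN} when all the $\lambda_i$ are equal and the brackets of generators lie in $V\otimes V$, where $V$ is the span of the $v_i$. Fairon \cite[\S\S3--4]{F} extended their argument, and his is the only proof of the general statement known to us. In it, $a$ and $b$ are arbitrary words. The rule \eqref{Eq:Skew} is obtained by reindexing a double sum over their letters. The left-hand side of \eqref{Eq:Jac} is expanded into fourteen double and triple sums, which are cancelled in groups by shifting indices cyclically and telescoping. None of these sums appears below.

Our method has precedents in quasi-Poisson geometry. Massuyeau and Turaev \cite{MT14} obtain a double bracket from the homotopy intersection form of a surface after correcting that form by an inner term. Van den Bergh \cite[Prop.~5.1.2]{VdB} shows that double quasi-Poisson brackets satisfy \eqref{Eq:Jac} although their double Jacobiator is nonzero, and Lemma~\ref{Lem:Neg} is a variant of that idea. Moreover, the Kontsevich system, which motivated Arthamonov's definition, can also be described by a double quasi-Poisson bracket, see \cite{Art18} and \cite[\S5]{CW22}. What we add is the correction \eqref{Eq:U} for an arbitrary weight, together with the comparison of Jacobiators in Lemma~\ref{Lem:Key}.

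\section{Mixed double algebras} \label{S:MDA}

In this section and the next, $A$ is the free algebra on $X=\{v_1,\ldots,v_d\}$, and $B=\dgal{-,-}$ makes it a mixed double algebra of weight $\underline{\lambda}$. The letters $x,y,z$ denote elements of $X$, not necessarily distinct, and $\mu_x=\lambda_i/2$ for $x=v_i$. Freeness is used only through the following standard property.
\begin{enumerate}
\item[(F)] Let $M$ carry $n$ pairwise commuting $A$-bimodule structures. Every map $X^n\to M$ extends uniquely to a multilinear map $A^n\to M$ which is a derivation in the $k$-th argument for the $k$-th structure, $1\le k\le n$.
\end{enumerate}
For $n=1$, this says that a derivation can be prescribed freely on $X$. The general case follows by induction, since the derivations $A\to M$ for one structure form a bimodule for each of the others.

Let $E:A\to A\otimes A$ be the derivation for the outer structure with $E(x)=\mu_x(x\otimes1+1\otimes x)$, and define
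\begin{equation} \label{Eq:U}
U(a,b)=E(b)\ast a-a\ast E(b)=E(b)'a\otimes E(b)''-E(b)'\otimes aE(b)''.
\end{equation}
This is a biderivation because the inner and outer structures commute. For $a\in A$ and $y\in X$, it reads
\begin{equation} \label{Eq:Ugen}
U(a,y)=\mu_y\,(ya\otimes1-y\otimes a+a\otimes y-1\otimes ay).
\end{equation}

\begin{prop} \label{Pr:P}
The biderivation $P=B-U$ is a double bracket, and $\mult\circ P=\mult\circ B$.
\end{prop}
\begin{proof}
It is clear from \eqref{Eq:U} that $\mult\circ U=0$. By \eqref{Eq:Ugen},
\begin{equation} \label{Eq:Usym}
U(x,y)+U(y,x)^\circ=(\mu_x+\mu_y)(x\otimes y-y\otimes x)+(\mu_x-\mu_y)(1\otimes xy-yx\otimes1),
\end{equation}
which is the right-hand side of \eqref{Eq:Weight}. So the biderivation $(a,b)\mapsto P(a,b)+P(b,a)^\circ$ vanishes on $X^2$, hence everywhere.
\end{proof}

\begin{cor} \label{Cor:skew}
Every mixed double algebra satisfies \eqref{Eq:Skew}.
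\end{cor}
\begin{proof}
With $p=P(a,b)$, we have $\{a,b\}+\{b,a\}=p'p''-p''p'$.
\end{proof}

\section{Jacobi identity} \label{S:Jacobi}

We keep the notation of \S\ref{S:MDA} and prove the remaining axiom.

\begin{prop} \label{Pr:Jac}
Every mixed double Poisson algebra satisfies \eqref{Eq:Jac}.
\end{prop}

\subsection{Preparation}

Write $[a,w]_k=a\ast_kw-w\ast_ka$. For $w=p\otimes q\otimes r$, we have
\[
[a,w]_1=p\otimes aq\otimes r-pa\otimes q\otimes r,\qquad
[a,w]_2=p\otimes q\otimes ar-p\otimes qa\otimes r,
\]
and $\mult$ annihilates both expressions. Call a map $X^3\to A^{\otimes3}$ \emph{negligible} if it has the form
\begin{equation} \label{Eq:Neg}
(x,y,z)\longmapsto[x,g(y,z)]_1+[y,h(x,z)]_2
\end{equation}
for some maps $g,h:X^2\to A^{\otimes3}$. It matters that $g$ does not depend on $x$, nor $h$ on $y$. Negligible maps form a vector space, and $\equiv$ denotes equality modulo this space.

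\begin{lem} \label{Lem:Neg}
If the restriction of a triderivation $T$ to $X^3$ is negligible, then $\mult\circ T=0$.
\end{lem}
\begin{proof}
Write the restriction as in \eqref{Eq:Neg}. By (F), extend $g$ to $A^2$ using the structures $(\ast_2,\ast_3)$, and $h$ using $(\ast_1,\ast_3)$. Since the three structures commute,
$(a,b,c)\mapsto[a,g(b,c)]_1+[b,h(a,c)]_2$
is a triderivation. It is annihilated by $\mult$, and it equals $T$ because the two agree on $X^3$.
\end{proof}

Let $R:X^3\to A^{\otimes3}$ denote the right-hand side of \eqref{Eq:Poisson}.

\begin{lem} \label{Lem:Key}
In any mixed double algebra, $\DJac_B-\DJac_P\equiv R$ on $X^3$.
\end{lem}
\begin{proof}
Substituting $B=P+U$ in \eqref{Eq:DJac} gives
\begin{subequations}
\begin{align}
(\DJac_B-\DJac_P)(x,y,z)={}&U(x,B(y,z))_L-U(y,B(x,z))_R \label{Eq:Ka}\\
&+P(x,U(y,z))_L-P(y,U(x,z))_R-U(P(x,y),z)_L \label{Eq:Kb}\\
&-B(U(x,y),z)_L. \label{Eq:Kc}
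\end{align}
\end{subequations}
Put $p=P(x,y)$, $s=B(x,z)$ and $t=B(y,z)$. By \eqref{Eq:U}, the right-hand side of line \eqref{Eq:Ka} is
\[
-[x,E(t')\otimes t'']_1+[y,s'\otimes E(s'')]_2\equiv0.
\]
Next, \eqref{Eq:Ugen}, the Leibniz rules and $P(y,x)=-p''\otimes p'$ give
\begin{align*}
P(x,U(y,z))_L&=\mu_z(zp'\otimes p''\otimes1+p'\otimes p''\otimes z)-[y,\mu_zP(x,z)\otimes1]_2,\\
P(y,U(x,z))_R&=\mu_z(z\otimes p''\otimes p'+1\otimes p''\otimes p'z)-[x,\mu_z\,1\otimes P(y,z)]_1,\\
U(p,z)_L&=\mu_z(zp'\otimes p''\otimes1+p'\otimes p''\otimes z)-\mu_z(z\otimes p''\otimes p'+1\otimes p''\otimes p'z).
\end{align*}
Hence \eqref{Eq:Kb} is negligible as well. Finally, we expand \eqref{Eq:Kc} in the same way, and we separate the terms of $R$ in $\mu_y$ and $\mu_x$:
\begin{align*}
-B(U(x,y),z)_L&=-\mu_y(s'\otimes y\otimes s''+s'\otimes1\otimes ys'')+[x,\mu_y\,t'\otimes1\otimes t'']_1,\\
R(x,y,z)&=-\mu_y(s'\otimes y\otimes s''+s'\otimes1\otimes ys'')+[y,\mu_x\,s'\otimes1\otimes s'']_2.
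\end{align*}
These two expressions differ by a negligible map.
\end{proof}

\subsection{Proof of Proposition~\ref{Pr:Jac}}

The hypothesis \eqref{Eq:Poisson} says that $\DJac_B=R$ on $X^3$, so $\DJac_P\equiv0$ by Lemma~\ref{Lem:Key}. As $P$ is a double bracket, $\DJac_P$ is a triderivation, and Lemma~\ref{Lem:Neg} gives $\mult\circ\DJac_P=0$. By \eqref{Eq:VdB}, the operation $\mult\circ P=\mult\circ B$ satisfies \eqref{Eq:Jac}. \qed

\begin{exmp}
The double bracket $P$ need not have vanishing double Jacobiator. Take $A=\K[x]$ and $B=0$, with weight $1$. Then $P(x,x)=\frac12(1\otimes x^2-x^2\otimes1)$ and
\[
\DJac_P(x,x,x)=\tfrac14(1+\tau+\tau^2)(x^2\otimes x\otimes1-x\otimes x^2\otimes1)\neq0 .
\]
\end{exmp}

\section{Localisation and relations} \label{S:Loc}

It is noted in \cite[\S5]{F} that Theorem~\ref{Thm:MAIN} remains true when the generators satisfy relations. This is the case $J=\emptyset$ of the next statement. Since $E$ need not respect the relations, we first lift the bracket.

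\begin{thm} \label{Thm:Loc}
Let $J\subseteq\{1,\ldots,d\}$, and let $A$ be any algebra generated by elements $v_1,\ldots,v_d$ together with inverses $v_j^{-1}$ for $j\in J$. If a biderivation $B$ of $A$ satisfies \eqref{Eq:Weight} and \eqref{Eq:Poisson} on $v_1,\ldots,v_d$, then it is a modified double Poisson bracket.
\end{thm}
\begin{proof}
Let $F$ be obtained from the free algebra on $X=\{x_1,\ldots,x_d\}$ by inverting $x_j$ for $j\in J$. Let $\pi:F\to A$ be the surjection $x_i\mapsto v_i$, and write $\pi$ also for its tensor powers. A derivation $F\to M$ is the same as an algebra section of the square-zero extension $F\oplus M\to F$, in which every lift of a unit is a unit. Hence (F) holds for $F$, and so does everything in \S\S\ref{S:MDA}--\ref{S:Jacobi}.

Define $U$ on $F$ by \eqref{Eq:U}. By \eqref{Eq:Weight} and \eqref{Eq:Usym}, the tensors $p_{ij}=B(v_i,v_j)-\pi U(x_i,x_j)$ satisfy $p_{ij}=-p_{ji}^\circ$. Choose lifts $q_{ij}\in F\otimes F$ of the $p_{ij}$, and let $P$ be the double bracket on $F$ with $P(x_i,x_j)=\frac12(q_{ij}-q_{ji}^\circ)$. Then $\widetilde B=P+U$ makes $F$ a mixed double algebra. We have $\pi\widetilde B(a,b)=B(\pi a,\pi b)$ on $X^2$, hence on $F^2$ by (F). In particular, \eqref{Eq:Skew} passes from $F$ to $A$.

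By \eqref{Eq:Poisson}, the map $\DJac_{\widetilde B}-R$ sends $X^3$ into $N=\ker(F^{\otimes3}\to A^{\otimes3})$. As $N$ is stable under the three bimodule structures, this map extends to a triderivation $T$ with values in $N$. Lemmas~\ref{Lem:Key} and~\ref{Lem:Neg} give $\mult\circ(\DJac_P-T)=0$, so $\mult\circ\DJac_P$ takes values in $\ker\pi$. Applying $\pi$ to \eqref{Eq:VdB} proves \eqref{Eq:Jac} in $A$.
\end{proof}

\section{Examples and Arthamonov's conjecture} \label{S:Ex}

\subsection{A family attached to two orders}

Fix two total orders $<_\alpha$ and $<_\beta$ on $\{1,\ldots,d\}$. Let $\alpha_{ij}$ be $1$ if $i<_\alpha j$ and $0$ otherwise, and define $\beta_{ij}$ likewise. For $d=3$, the following family appears in the appendix of \cite{F}. For equal or opposite orders, it gives Examples~1 and~2 of \cite[\S4]{GG22}.

\begin{prop} \label{Pr:Orders}
Let $B$ be a biderivation of an algebra, and let $v_1,\ldots,v_d$ be elements such that
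\begin{equation} \label{Eq:Orders}
B(v_i,v_j)=\alpha_{ij}\,v_i\otimes v_j-\beta_{ij}\,v_j\otimes v_i \qquad (1\le i,j\le d).
\end{equation}
Then \eqref{Eq:Weight} and \eqref{Eq:Poisson} hold with weight $(1,\ldots,1)$.
\end{prop}
\begin{proof}
Condition \eqref{Eq:Weight} follows from $\alpha_{ij}+\alpha_{ji}=\beta_{ij}+\beta_{ji}=1-\delta_{ij}$. Writing $v_{ijk}=v_i\otimes v_j\otimes v_k$, we have
\begin{align*}
B(v_i,B(v_j,v_k))_L&=\alpha_{jk}(\alpha_{ij}v_{ijk}-\beta_{ij}v_{jik})-\beta_{jk}(\alpha_{ik}v_{ikj}-\beta_{ik}v_{kij}),\\
B(v_j,B(v_i,v_k))_R&=\alpha_{ik}(\alpha_{jk}v_{ijk}-\beta_{jk}v_{ikj})-\beta_{ik}(\alpha_{ji}v_{kji}-\beta_{ji}v_{kij}),\\
B(B(v_i,v_j),v_k)_L&=\alpha_{ij}(\alpha_{ik}v_{ijk}-\beta_{ik}v_{kji})-\beta_{ij}(\alpha_{jk}v_{jik}-\beta_{jk}v_{kij}).
\end{align*}
Therefore $\DJac_B(v_i,v_j,v_k)$ equals
\[
\big(\alpha_{ij}\alpha_{jk}-\alpha_{ik}(\alpha_{ij}+\alpha_{jk})\big)v_{ijk}
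+(1-\delta_{ij})\beta_{ik}\,v_{kji}
+(\beta_{ik}\beta_{jk}-\beta_{ji}\beta_{ik}-\beta_{ij}\beta_{jk})\,v_{kij}.
\]
The first coefficient is $-\alpha_{ik}$. This is clear if $\alpha_{ij}\neq\alpha_{jk}$, and otherwise $\alpha_{ij}=\alpha_{jk}=\alpha_{ik}$ by transitivity. The last coefficient is $\delta_{ij}\beta_{ik}$, because the condition that both $i$ and $j$ precede $k$ splits into the disjoint cases $j<_\beta i<_\beta k$, $i<_\beta j<_\beta k$ and $i=j<_\beta k$. Since $v_{kij}=v_{kji}$ when $i=j$, the total is $-\alpha_{ik}v_{ijk}+\beta_{ik}v_{kji}$, as required by \eqref{Eq:Poisson}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Conj}} \label{ss:Conj}

The axioms \eqref{Eq:Skew} and \eqref{Eq:Jac} are unaffected by a change of sign of the bracket. The operation $-\dgal{-,-}^{I\!I}$ is \eqref{Eq:Orders} for $v_i=x_i$ and the orders $3<_\alpha1<_\alpha2$ and $2<_\beta3<_\beta1$. So the second case follows from Proposition~\ref{Pr:Orders} and Theorem~\ref{Thm:MAIN}.

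For the first case, we read from \eqref{Eq:I} that
\begin{align*}
\dgal{x_1,x_j}^I+(\dgal{x_j,x_1}^I)^\circ&=1\otimes x_1x_j-x_jx_1\otimes1\qquad(j=2,3),\\
\dgal{x_2,x_3}^I+(\dgal{x_3,x_2}^I)^\circ&=-(x_2\otimes x_3-x_3\otimes x_2).
\end{align*}
Thus \eqref{Eq:Weight} holds with weight $(1,-1,-1)$, and Corollary~\ref{Cor:skew} gives \eqref{Eq:Skew}.

It suffices to prove \eqref{Eq:Jac} in the larger algebra $\K\langle x_1^{\pm1},x_2,x_3\rangle$, to which $B=-\dgal{-,-}^I$ extends by (F). Guided by Fairon's observation that inverting a generator reverses its weight \cite[\S5]{F}, we take $v_1=x_1^{-1}$, $v_2=x_2$ and $v_3=x_3$. The Leibniz rules give $B(a,v_1)=-v_1\cdot B(a,x_1)\cdot v_1$ and $B(v_1,a)=-v_1\ast B(x_1,a)\ast v_1$. Hence $B(v_i,v_i)=0$ and
\begin{align*}
B(v_2,v_1)&=v_2\otimes v_1, & B(v_1,v_3)&=v_1\otimes v_3, & B(v_2,v_3)&=v_2\otimes v_3,\\
B(v_1,v_2)&=-v_2\otimes v_1, & B(v_3,v_1)&=-v_1\otimes v_3, & B(v_3,v_2)&=-v_2\otimes v_3.
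\end{align*}
This is \eqref{Eq:Orders} for $2<_\alpha1<_\alpha3$ and $3<_\beta1<_\beta2$. Proposition~\ref{Pr:Orders} and Theorem~\ref{Thm:Loc}, with $J=\{1\}$, now give \eqref{Eq:Jac}. \qed

\end{document}
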